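\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Forbidden subgraphs for LSS ideals]{Forbidden subgraphs for
Lov\'asz--Saks--Schrijver ideals in dimensions three and four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_G(d)$ be the Lov\'asz--Saks--Schrijver ideal of a simple graph $G$ in
dimension $d$. In characteristic different from two, we prove that $L_G(3)$ is a
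complete intersection if and only if $G$ contains neither $K_{1,4}$, nor the
Petersen graph, nor a member of an explicit infinite family of bipartite graphs.
Over every field, we prove that $L_G(4)$ is prime if and only if $G$ contains none
of $K_{1,4}$, $K_{2,3}$ and the cube. This settles two problems of Conca and
Welker. The first proof requires a classification of the incidence theorems given
by cubic graphs. It shows that Fano, Pappus and Desargues are the only connected
$k_3$ configurations whose realization spaces can exceed the expected dimension.
\end{abstract}
\keywords{Lov\'asz--Saks--Schrijver ideal, complete intersection, prime ideal,
Petersen graph, point-line configuration}
\maketitle

\section{Introduction}

Fix a field $\K$ and a finite simple graph $G$ with $n$ vertices. Equip $\K^d$
with the form $\ip{x}{y}=\sum_l x_ly_l$. This article relates the following two
objects.
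\begin{itemize}
\item \textbf{Lov\'asz--Saks--Schrijver (LSS) ideals.} For an edge $e=ab$, put
$g_e=\sum_{l=1}^d x_{al}x_{bl}$. The LSS ideal of $G$ is
\[
L_G(d)=(g_e: e\in E(G))\subset \K[x_{al}: a\in V(G),\ 1\le l\le d].
\]
Its zeros are the orthogonal representations of the complement of $G$, see
\cite{LSS}.
\item \textbf{Point-line configurations.} A $k_3$ configuration is an incidence
structure of $k$ points and $k$ lines whose incidence graph is cubic and has no
$4$-cycle. A realization consists of $k$ distinct points and $k$ distinct lines of
$\PP^2$ having at least the prescribed incidences. The expected dimension of the
space of realizations is $4k-3k=k$.
\end{itemize}

Conca and Welker \cite{CW} showed that both primality and the complete
intersection property of $L_G(d)$ pass to subgraphs. For each $d$, the two
properties are therefore described by forbidden subgraphs. Herzog et al.\
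\cite{HMMW} treated primality for $d=2$. In \cite[Theorem 1.4]{CW}, the forbidden
subgraphs are found for complete intersections with $d=2$ and for prime ideals
with $d=3$. Kumar \cite{Kumar} classified the almost complete intersections for
$d=2$. For larger $d$, exact answers are known for forests
\cite[Theorem 1.5]{CW} and, by Casabella and Sammartano \cite{CS}, for complete
graphs. Both papers also give sufficient conditions for arbitrary graphs.

The next two cases are posed in \cite[Section 9]{CW}. For complete intersections
with $d=3$, no conjectural list is offered there. For prime ideals with $d=4$, the
question is whether the forbidden graphs are $K_{1,4}$, $K_{2,3}$ and the cube, a
list suggested by work of Lov\'asz on real orthogonal representations. We solve
the first problem when $\operatorname{char}\K\ne2$ (Theorem \ref{ci}). The
forbidden graphs are $K_{1,4}$, the Petersen graph, and a family of bipartite
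graphs built along trees. No finite list suffices (Corollary \ref{infinite}). We
answer the second question affirmatively over every field (Theorem \ref{prime}).

Our starting point comes from \cite[Section 3]{Kumar}. There, graphs are excluded
by computing the dimensions of degenerate components, and many of the remaining
ideals are studied by deleting one edge to obtain a complete intersection. We apply
this to a minimal forbidden graph, where \emph{every} edge can be deleted in this
way. For $d=3$, a component of excess dimension is then also a component for each
graph $G\setminus e$. This observation takes the place of the primary
decomposition available for $d=2$.

For a cubic graph, such a component may consist of configurations of distinct
points. It is then an incidence theorem: any one of the equations follows from the
others. Incidence theorems given by configurations are discussed by Glynn
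\cite{Glynn} and, in the language of rigidity, by Berman et al.\ \cite{Berman}.
Isham et al.\ \cite{Isham} describe the incidence varieties of configurations of
ten points. Kocay \cite{Kocay} found that Fano, Pappus and Desargues are among the
exceptions to a combinatorial construction of $k_3$ configurations. We prove that
a $2$-connected cubic graph gives an incidence theorem only if it is the incidence
graph of one of these three configurations or the Petersen graph (Theorem
\ref{closing}). The latter expresses the concurrence of the altitudes of a
triangle. All other connected $k_3$ configurations thus have realization spaces
that are empty or of the expected dimension (Corollary \ref{configurations}).

Section 2 fixes notation and records some dimension counts. Cubic graphs are
treated in Section 3. Sections 4 and 5 deal with complete intersections and prime
ideals, respectively.

\section{Preliminaries}

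Subgraphs need not be induced. We write $G[S]$ for the subgraph induced on $S$,
and $G\setminus S$, $G\setminus e$ for deletion of vertices and of an edge. The set
of edges with exactly one end in $S$ is $\partial S$. It is a \emph{cyclic cut} if
both $G[S]$ and $G\setminus S$ contain cycles. If $G$ is cubic and $G[S]$ is a
nonempty forest, then
\begin{equation}\label{forest}
|\partial S|\ge |S|+2,\quad\text{with equality if $G[S]$ is a tree.}
\end{equation}
Vertex connectivity and edge connectivity agree for cubic graphs. The \emph{cube}
is $K_{4,4}$ minus a perfect matching. The Heawood, Pappus and Desargues graphs are
the incidence graphs of the Fano, Pappus and Desargues configurations. The Heawood
graph is the only cubic graph of girth $6$ on $14$ vertices.

We use the $st$-numbering theorem \cite{LEC}: if $st$ is an edge of a
$2$-connected graph, then the vertices can be ordered with $s$ first and $t$ last
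so that every other vertex has an earlier and a later neighbor.

\subsection{Known facts on LSS ideals}\label{facts}
Let $X_G(d)$ be the affine scheme defined by $L_G(d)$. The following statements
from \cite{CW} hold over every field.
\begin{itemize}
\item The $g_e$ generate $L_G(d)$ minimally. Thus $L_G(d)$ is a complete
intersection if and only if $\dim X_G(d)=dn-|E(G)|$.
\item If $L_G(d)$ is prime, then it is a complete intersection. Each of these
properties passes to subgraphs (Theorem 1.1 and Corollary 1.2).
\item No minor of the matrix $(x_{al})$ lies in $L_G(d)$ (Remark 4.3).
\item If $L_G(d)$ is prime, then $G$ contains no $K_{a,b}$ with $a,b\ge 1$ and
$a+b>d$ (Proposition 4.4).
\end{itemize}
Dimension is unchanged by field extension. We therefore take $\K$ to be
algebraically closed in the rest of this section and in Section 3.

\subsection{Configurations in the projective plane}
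We use the same symbol for a point of $\PP^2$ and a vector representing it. A point
$x$ is \emph{isotropic} if $x\perp x$. Two distinct points $x,y$ are orthogonal to
exactly one common point, their cross product $x\times y$. Define the projective
scheme
\[
Y_G=\{p\in(\PP^2)^{V(G)}: \ip{p_a}{p_b}=0\text{ for all }ab\in E(G)\},
\]
and let $Y_G^\circ$ be the open subscheme where the $p_a$ are pairwise distinct.
Every component of $Y_G$ has dimension at least
\[
\epsilon(G)=2|V(G)|-|E(G)|.
\]

\begin{lemma}\label{projective}
The ideal $L_G(3)$ is a complete intersection if and only if $G$ has maximum degree
at most $3$ and $\dim Y_H\le\epsilon(H)$ for every subgraph $H$ of $G$.
\end{lemma}
\begin{proof}
The locus in $X_H(3)$ where no vector is zero has dimension $\dim Y_H+|V(H)|$.
Also, the generators at a vertex $a$ lie in the height three ideal
$(x_{a1},x_{a2},x_{a3})$. Hence both conditions are necessary.

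Conversely, let $T\subset V(G)$ and $H=G\setminus T$. The locus in $X_G(3)$ where
exactly the vectors indexed by $T$ vanish has dimension at most
$3|V(H)|-|E(H)|$. This is at most $3n-|E(G)|$, since at most $3|T|$ edges meet $T$.
\end{proof}

The next lemma is the classical step-by-step construction of configurations, which
goes back to Steinitz; see \cite{Grunbaum}.

\begin{lemma}\label{tower}
Let $H$ be a graph and $S\subset V(H)$. Suppose that the vertices outside $S$ can
be listed after those of $S$ so that each has at most two earlier neighbors. Then
$Y_H^\circ\to Y_{H[S]}^\circ$ is a composition of open immersions and projective
bundles.

In particular, if $H$ has maximum degree at most $3$ and no cubic component, then
$Y_H^\circ$ is empty, or smooth and irreducible of dimension $\epsilon(H)$.
\end{lemma}
\begin{proof}
A vertex with $b\le2$ earlier neighbors is subject to $b$ independent linear
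equations and to some open conditions. This gives the first assertion. In the
second, every nonempty subgraph of $H$ has a vertex of degree at most two, so we
may take $S=\emptyset$.
\end{proof}

\section{Self-Closing Cubic Graphs}

The characteristic is arbitrary in this section. We call a $2$-connected cubic
graph $G$ \emph{self-closing} if $\dim Y_G^\circ>\epsilon(G)=n/2$. Up to Theorem
\ref{closing}, let $G$ be such a graph, let $\gamma$ be its girth, and put
$Z=Y_G^\circ$. Since the points of a configuration in $Z$ are distinct, we have
$\gamma\neq4$.

By Lemma \ref{tower}, we have $Z=Y_{G\setminus e}^\circ$ as schemes for every edge
$e$, and $Z$ is smooth and irreducible of dimension $n/2+1$. We first describe its
tangent spaces. The coefficients $\omega$ below and the identity \eqref{hessian}
are analogues of self-stresses and the second-order stress test in rigidity theory;
see \cite{Berman,ConWh}.

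A \emph{flow} on a graph is a $\K$-valued function $f$ on directed edges such that
$f(a,b)=-f(b,a)$ and $\sum_{b\sim a}f(a,b)=0$ for all $a$. The dimension of the
space of flows is the cycle rank of the graph.

\begin{lemma}\label{flows}
Let $p\in Z$, and fix representing vectors $p_a$. There are nonzero scalars
$\omega_{ab}=\omega_{ba}$, $ab\in E(G)$, such that the rule
$f(a,b)=\omega_{ab}\ip{\xi_a}{p_b}$ identifies the tangent vectors
$\xi\in T_pZ\subset\bigoplus_a\K^3/\K p_a$ with the flows on $G$. The class $\xi_a$
vanishes if and only if $f$ vanishes on the edges at $a$. Moreover, for
$\xi,\eta\in T_pZ$,
\begin{equation}\label{hessian}
\sum_{ab\in E(G)}\omega_{ab}\bigl(\ip{\xi_a}{\eta_b}+\ip{\eta_a}{\xi_b}\bigr)=0 .
\end{equation}
\end{lemma}
\begin{proof}
The space $T_pZ$ is cut out by the linear forms
$\ip{\xi_a}{p_b}+\ip{p_a}{\xi_b}$. These are dependent, and they become independent
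when any one is omitted. So they satisfy a relation whose coefficients
$\omega_{ab}$ are all nonzero. This means that $\sum_{b\sim a}\omega_{ab}p_b=0$ for
every $a$. The three vectors $p_b$ span $p_a^\perp$. Hence
$\xi_a\mapsto(f(a,b))_{b\sim a}$ maps $\K^3/\K p_a$ isomorphically onto the triples
with sum zero. The equations of $T_pZ$ become $f(a,b)=-f(b,a)$.

The preimage of $Z$ in $(\K^3\setminus0)^n$ is smooth. It therefore has a point
$p+s\xi+t\eta+st\rho$ over $\K[s,t]/(s^2,t^2)$. Take the coefficient of $st$ in the
equation of each edge $ab$, multiply by $\omega_{ab}$ and add. The terms in $\rho$
cancel, and \eqref{hessian} remains.
\end{proof}

We need some terminology. Suppose that each vertex of $S\subsetneq V(G)$ has at
most one neighbor outside $S$, and let $U\subset S$ be the set of vertices having
one. The \emph{pieces} of $S$ are the components of $G[S\setminus U]$ and the edges
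of $G[U]$. We call the latter \emph{links}. An \emph{arm} is a directed edge
$(u,w)$ with $u\in U$ and $w\in S$. It points into exactly one piece, namely the
component containing $w$ or the link $uw$. Let $j(D)$ be the number of arms
pointing into the piece $D$. Thus $j(D)=2$ for a link and $j(D)=|\partial D|$
otherwise. Since $G$ has no bridge,
\begin{equation}\label{arms}
j(D)\ge2\quad\text{for all }D,\qquad\text{and}\qquad \sum_D j(D)=2|U|.
\end{equation}

\begin{proposition}\label{cyclic}
Every cyclic cut of $G$ has at least $\gamma$ edges. In particular, $G$ is
$3$-connected.
\end{proposition}
\begin{proof}
The second assertion follows from the first and \eqref{forest}. Suppose that the
smallest size of a cyclic cut is $k<\gamma$. Choose such a cut $\partial A$ with
$|A|$ minimal, and put $B=V(G)\setminus A$. By minimality of $k$, both sides are
connected and the cut is a matching $a_1b_1,\dots,a_kb_k$, with $a_i\in A$.

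For $S\in\{A,B\}$, let $U$ be as above, and let $r(S)$ be the cycle rank of $G[S]$
minus that of $G[S\setminus U]$. If $S$ has $c$ pieces, counting vertices and edges
gives $r(S)=k+1-c$.

A flow on $G[A]$ gives a tangent vector $\xi$ which vanishes on $B$, and
$\xi_{a_i}$ lies in the one-dimensional space $p_{b_i}^\perp/\K p_{a_i}$. The
resulting tuples $(\xi_{a_i})_i$ form a space of dimension $r(A)$. Likewise, flows
on $G[B]$ give a space of tuples $(\eta_{b_i})_i$ of dimension $r(B)$. The form
pairs $p_{b_i}^\perp/\K p_{a_i}$ perfectly with $p_{a_i}^\perp/\K p_{b_i}$, and
\eqref{hessian} reads $\sum_i\omega_{a_ib_i}\ip{\xi_{a_i}}{\eta_{b_i}}=0$. Hence
\[
r(A)+r(B)\le k.
\]
We obtain a contradiction by showing that $r(S)\ge k/2$, with strict inequality for
$S=A$.

First, suppose that a piece $D$ of $S$ contains a cycle. Then $\partial D$ is a
cyclic cut. So $j(D)\ge k$, and $j(D)>k$ if $S=A$. By \eqref{arms}, we have
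$2k\ge j(D)+2(c-1)$. This gives $r(S)\ge j(D)/2$, as required.

Now suppose that no piece contains a cycle, so that $r=r(S)$ is the cycle rank of
$G[S]$. Assume that $r\le k/2$. The graph $G[S]$ has $k+2r-2\le 2k-2$ vertices and
$k+3r-3$ edges. A shortest cycle $C$ in $G[S]$ has length $\ell\ge k+1\ge2r+1$. In
particular, $|S|>k$, so $r\ge2$. Fewer than $k$ vertices of $S$ lie outside $C$, so
they induce a forest.

Add to each component of this forest its edges to $C$. We obtain edge-disjoint
trees $T$ whose leaves all lie on $C$. Let $m_T$ be the number of leaves of $T$.
As $C$ has no chord, $r=1+\sum_T(m_T-1)$, and hence $r\le\sum_Tm_T$. Any two leaves
of $T$ have distance at least $\ell/2$ in $T$, by the choice of $C$. A walk around
$T$ visits every leaf and uses every edge twice, so $T$ has at least $m_T\ell/4$
edges. Therefore
\[
k+3r-3\ \ge\ \ell+\frac{r\ell}{4}\ \ge\ k+1+\frac{r(2r+1)}4 .
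\]
This gives $2r^2-11r+16\le0$, which has no real solution. Thus $r(S)>k/2$.
\end{proof}

\begin{lemma}\label{general}
A general point $p\in Z$ has the following properties.
\begin{enumerate}
\item If $a\neq b$, then $p_a\times p_b$ is not isotropic, and $p_a\perp p_b$ only
if $a$ and $b$ are adjacent.
\item If $\gamma\ge5$, then any three distinct vertices whose points are collinear
have a common neighbor.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S$ be a set of two or three vertices with $G\setminus S$ connected. List the
vertices outside $S$ so that each, except the last, has a later neighbor. Let $e$
be an edge at the last vertex. Lemma \ref{tower}, applied to $G\setminus e$, shows
that $Z$ dominates the irreducible variety $Y^\circ_{G[S]}$. This variety contains
a tuple of distinct coordinate points. If $S$ is a nonadjacent pair, it also
contains a nonorthogonal pair. Since $G$ is $3$-connected, (1) follows.

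If $S$ is a collinear triple, the same argument shows that $G\setminus S$ is
disconnected. Some component $D$ then has $|\partial D|\le4$. Its complement has at
least four vertices, and so contains a cycle by \eqref{forest}. By Proposition
\ref{cyclic} and \eqref{forest}, $D$ is a tree with at most two vertices. If it had
two, they would share a neighbor in $S$ and form a triangle with it. Hence $D$ is a
single vertex, adjacent to all of $S$.
\end{proof}

Fix such a point $p$ and a shortest cycle $C=v_1\cdots v_\gamma$, with indices
modulo $\gamma$. Let $u_i$ be the neighbor of $v_i$ outside $C$. These \emph{outer
neighbors} are distinct, because $C$ is shortest and $G$ has no $4$-cycle. Put
$q_i=p_{u_i}$, and let $\ell_i$ be the line $q_i^\perp$. We have
\begin{equation}\label{nonorth}
\ip{q_i}{q_{i+1}}\ne0.
\end{equation}
Otherwise the distinct points $q_i$ and $p_{v_{i+1}}$ would both be orthogonal to
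$p_{v_i}$ and $q_{i+1}$. Hence $\tau_i(x)=x\times q_{i+1}$ defines an isomorphism
$\tau_i:\ell_i\to\ell_{i+1}$.

A \emph{polygon} is a tuple $(x_i)\in\prod_i\ell_i$ with $x_i\perp x_{i+1}$ for all
$i$. Polygons correspond to the fixed points of $\tau_\gamma\cdots\tau_1$. By Lemma
\ref{tower}, $Y_{G\setminus C}^\circ$ has dimension $n/2$. Thus every nonempty
fiber of $Z\to Y^\circ_{G\setminus C}$ is infinite, and there are infinitely many
polygons. It follows that
\begin{equation}\label{holonomy}
\tau_\gamma\cdots\tau_1=\mathrm{id}\quad\text{at every point of }Z.
\end{equation}
So the polygons at $p$ form a projective line $\Lambda$, which projects
isomorphically to each $\ell_i$. Put $z_i=q_{i-1}\times q_{i+1}$. The formula
\begin{equation}\label{perspective}
\tau_i\tau_{i-1}(x)=\ip{x}{q_{i+1}}q_i-\ip{q_i}{q_{i+1}}x
\end{equation}
shows that there is a polygon with $x_{i-1}=x_{i+1}=z_i$. Call it
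$\zeta_i\in\Lambda$. We put two indices $i,i'$ in the same \emph{class} if
$\zeta_i=\zeta_{i'}$.

By the \emph{pieces around $C$} we mean the pieces of $V(G)\setminus V(C)$. For
such a piece $D$, let $I(D)$ be the set of $i$ such that an arm from $u_i$ points
into $D$. By Proposition \ref{cyclic} and \eqref{forest}, a piece with
$j(D)<\gamma$ is a link or a tree with $j(D)-2$ vertices.

\begin{lemma}\label{fields}
The two arms from $u_i$ point into different pieces, so $|I(D)|=j(D)$. Each set
$I(D)$ meets at most two classes. There are at least three pieces around $C$.
\end{lemma}
\begin{proof}
The Lie algebra of $\operatorname{Aut}\Lambda=\mathrm{PGL}_2$ is the
three-dimensional space of vector fields on $\Lambda$. Let $\mathfrak b_i$ be the
plane of fields vanishing at $\zeta_i$.

Let $q_1,\dots,q_\gamma$ vary independently near their given values. Identify each
varying line $\ell_i$ with $\Lambda$ by a local trivialization that depends only on
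$q_i$ and extends the given identification. Every $\tau_i$ becomes a map to
$\operatorname{Aut}\Lambda$ which is the identity at the given values. Let
$\beta_i$ be the partial differential of $\tau_\gamma\cdots\tau_1$ with respect to
$q_i$. It equals that of $\tau_i\tau_{i-1}$, since the other factors do not depend
on $q_i$.

Use the affine chart in which $\ip{q_i}{q_{i+1}}$ is constant. The derivative of
\eqref{perspective} in a direction $\eta\in q_{i+1}^\perp$ is
$x\mapsto\ip{x}{q_{i+1}}\eta$. These are exactly the linear maps
$q_{i-1}^\perp\to q_{i+1}^\perp$ that kill $z_i$. The endomorphisms of $\K^2$ that
kill a given nonzero vector map isomorphically onto the vector fields on $\PP^1$
vanishing at the corresponding point. Hence $\beta_i$ is an isomorphism
$T_{q_i}\PP^2\to\mathfrak b_i$. By \eqref{holonomy}, we have
$\sum_i\beta_i(\xi_{u_i})=0$ for all $\xi\in T_pZ$.

As in Lemma \ref{flows}, the flow values on the two arms from $u_i$ are coordinates
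on $T_{q_i}\PP^2$. So there is a vector field $\phi_h$ for each arm $h$, the two
fields at $u_i$ form a basis of $\mathfrak b_i$, and
\[
\sum_h f(h)\phi_h=0\quad\text{for every flow $f$ on }G.
\]
Let $h\ne h'$ be arms pointing into the same piece $D$. There is a cycle that
enters $D$ along $h$, leaves it against $h'$, and returns through $C$ if $h$ and
$h'$ start at different vertices. The unit flow on this cycle gives
$\phi_h=\phi_{h'}$. Thus $\phi_h=\phi_D$ depends only on the piece. The first
assertion follows. So does the second, because $\phi_D$ is nonzero and therefore
has at most two zeros.

If there are at least two classes, then the $\phi_D$ span a three-dimensional
space, which proves the third assertion. Suppose that all $\zeta_i$ equal one
polygon $(x_i)$. Then $x_{i-1}=x_{i+1}=z_i$ for all $i$. If $\gamma$ is odd, all
$x_i$ coincide, and $z_1$ is isotropic. If $\gamma$ is even, then $\gamma\ge6$. By
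Lemma \ref{general}(2), the triples $u_1,u_3,u_5$ and $u_2,u_4,u_6$ have common
neighbors $w$ and $w'$. These are distinct and nonadjacent, but $p_w=x_1$ is
orthogonal to $p_{w'}=x_2$. Both cases contradict Lemma \ref{general}(1).
\end{proof}

\begin{lemma}\label{girth}
We have $\gamma\in\{5,6\}$. Moreover:
\begin{enumerate}
\item if $\zeta_i=\zeta_{i+1}$, then $z_i\perp z_{i+1}$, and $u_{i-1}$ is not
adjacent to $u_{i+2}$;
\item if $\zeta_i=\zeta_{i+2}$, then $\gamma=6$ and $u_{i-1},u_{i+1},u_{i+3}$ have
a common neighbor.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{fields} and \eqref{arms}, some piece $D$ has
$2\le j=j(D)\le2\gamma/3$. If $\gamma=3$, then $D$ is a link, contrary to
\eqref{nonorth}. In general, two indices in $I(D)$ have distance at most
$\lfloor\gamma/j\rfloor$ on $C$. The corresponding vertices of $C$ are also joined
through $D$ by a path of length at most $j+1$. Thus
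\[
\gamma\le\lfloor\gamma/j\rfloor+j+1 .
\]
For $\gamma=7$, the right side equals $6$ for $j=2,3,4$. For $\gamma\ge8$, the
convex function $\gamma/j+j+1$ is less than $\gamma$ at both $j=2$ and
$j=2\gamma/3$. Hence $\gamma\in\{5,6\}$.

In (1), the common polygon has $x_i=z_{i+1}$ and $x_{i+1}=z_i$. So
\[
0=\ip{z_i}{z_{i+1}}
=\ip{q_{i-1}}{q_i}\ip{q_{i+1}}{q_{i+2}}-\ip{q_{i-1}}{q_{i+2}}\ip{q_i}{q_{i+1}},
\]
and \eqref{nonorth} gives $\ip{q_{i-1}}{q_{i+2}}\ne0$. In (2), the common polygon
has $x_{i-1}=x_{i+1}=x_{i+3}=z_i$. If $\gamma=5$, then $x_{i+3}\perp x_{i-1}$ makes
$z_i$ isotropic, which is excluded. Finally, $q_{i-1},q_{i+1},q_{i+3}$ lie on
$z_i^\perp$, and Lemma \ref{general}(2) applies.
\end{proof}

\begin{theorem}\label{closing}
A $2$-connected cubic graph is self-closing if and only if it is the Petersen
graph, the Pappus graph, the Desargues graph, or, when
$\operatorname{char}\K=2$, the Heawood graph.
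\end{theorem}
\begin{proof}
Let $G$ be self-closing. Lemmas \ref{fields} and \ref{girth} apply to each of its
shortest cycles.

\emph{Case 1: $\gamma=5$.} By Lemma \ref{girth}(2), each class is a singleton or a
consecutive pair. So $j(D)\le4$ for every piece. If all classes are singletons,
then all pieces are links $u_iu_{i+2}$, and $G$ is the Petersen graph.

Suppose instead that $\{1,2\}$ is a class. Since $\zeta_3\ne\zeta_5$, we may
reflect $C$ and assume that $\{5\}$ is a class. For a piece $D$ at $u_5$, the set
$I(D)$ is then one of
\[
\{2,5\},\quad\{1,2,5\},\quad\{3,5\},\quad\{3,4,5\}.
\]
There is no cycle of length at most four, so one of the two pieces at $u_5$
involves the index $2$ and the other involves $3$. Lemma \ref{girth}(1) excludes
$\{3,5\}$. Hence $\{3,4,5\}$ occurs, which forces $\zeta_3=\zeta_4$. Now the same
lemma excludes $\{2,5\}$. So there is a vertex $w$ adjacent to $u_1,u_2,u_5$, and
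$p_w=z_1$. Since $z_1\perp z_2=q_1\times q_3$, the points $p_w,q_1,q_3$ are
collinear. By Lemma \ref{general}(2), the adjacent vertices $w$ and $u_1$ have a
common neighbor, a contradiction.

\emph{Case 2: $\gamma=6$, and some piece around some hexagon $C$ is a single vertex
$w$.} By the girth, we may assume that $w$ is adjacent to $u_1,u_3,u_5$. Two of the
indices $1,3,5$ lie in the same class. By Lemma \ref{girth}(2), $u_2,u_4,u_6$ have
a common neighbor $w'$. Let $d_i$ be the neighbor of $u_i$ outside
$\{v_i,w,w'\}$.

The hexagon $wu_1v_1v_2v_3u_3$ has outer neighbors $u_5,d_1,v_6,u_2,v_4,d_3$. Here
$u_5,v_6,v_4$ have the common neighbor $v_5$. By what we just proved, $d_1,u_2,d_3$
also have a common neighbor, which must be $w'$ or $d_2$. In the same way, for each
$i$ the vertices $d_{i-1},u_i,d_{i+1}$ are distinct and have a common neighbor in
$\{w,w',d_i\}$.

Suppose that for some $i$ this neighbor is not $d_i$, say for $i=2$. Then
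$\{d_1,d_3\}=\{u_4,u_6\}$, and the girth gives $d_1=u_4$ and $d_3=u_6$. Only two
arms remain, one from $u_2$ and one from $u_5$, so they form a link. Thus $n=14$,
and $G$ is the Heawood graph.

Otherwise $d_1\cdots d_6$ is a closed walk without backtracking, and hence a
hexagon. No $d_i$ lies in $V(C)\cup\{w,w'\}$. Each $u_j$ has only one neighbor
outside that set, so no $d_i$ equals any $u_j$. We have found all neighbors of $20$
vertices, and $G$ is the Desargues graph: the triangles $v_1v_3v_5$ and $d_1d_3d_5$
are in perspective with center $w$ and axis $w'$.

\emph{Case 3: $\gamma=6$, and no piece around any hexagon is a single vertex.} By
Lemma \ref{girth}(2), a class has at most one index of each parity. So every piece
is either a link $u_iu_{i+3}$, or a tree on two vertices for which $I(D)$ is the
union of two classes of size two. By \eqref{arms}, there are zero or two links.

Suppose that there are two, say $u_1u_4$ and $u_2u_5$. Then the class of $3$ has
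size two. Lemma \ref{girth}(1) excludes $\{2,3\}$ and $\{3,4\}$, so
$\zeta_3=\zeta_6$. This polygon has $x_2=z_3$ and $x_1=z_6$. Hence
\[
0=\ip{q_2\times q_4}{q_5\times q_1}=-\ip{q_1}{q_2}\ip{q_4}{q_5},
\]
contrary to \eqref{nonorth}. Thus around \emph{every} hexagon there are exactly
three pieces, each a tree on two vertices. There are three classes, and each is
omitted by exactly one piece. Write $y_{ab}$ for a vertex of a piece that is
adjacent to $u_a$ and $u_b$. By the girth, $a$ and $b$ are not consecutive, and
they determine $y_{ab}$.

If a class is consecutive, say $\{5,6\}$, then the piece omitting it is
$y_{13}y_{24}$. The hexagon $C'=y_{13}u_1v_1v_2v_3u_3$ then has the link
$y_{24}u_2$, which is impossible. So the classes are $\{1,4\},\{2,5\},\{3,6\}$.

If $y_{14}y_{25}$ is a piece, then the other two are $y_{13}y_{46}$ and
$y_{35}y_{26}$. The path $v_5u_5y_{25}$ then lies in one piece around
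$y_{13}u_1v_1v_2v_3u_3$, which is again impossible. By symmetry, the only remaining
choice of pieces is $y_{15}y_{24}$, $y_{13}y_{46}$, $y_{35}y_{26}$. This is the
Pappus graph.

\emph{The converse.} Take general vectors $a,b,c\in\K^3$. Put $a'=b\times c$ and
\[
a''=a\times a'=\ip{a}{c}b-\ip{a}{b}c,
\]
and define $b',c',b'',c''$ cyclically. Let $o$ be the vector whose products with
$a,b,c$ are $\ip{b}{c}^{-1},\ip{a}{c}^{-1},\ip{a}{b}^{-1}$. Consecutive vectors of
the hexagon $ab'ca'bc'$ are orthogonal. Also $a''$ is orthogonal to $a,a',o$, and
similarly for $b'',c''$. These are the edges of the Petersen graph. The Gram matrix
of $a,b,c$ is a general symmetric matrix, so comparing products with $a,b,c$ shows
that the ten points are distinct. Hence $\dim Y_G^\circ\ge6>5$.

Now let $G$ be the incidence graph of a configuration. Writing each line as
$x^\perp$ identifies $Y_G^\circ$ with an open subset of the realization space. This
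subset is dense. Indeed, each component of the realization space is stable under
$\mathrm{PGL}_3$, the orbit of a point-line pair has dimension at least three, and
the pairs $(x,x^\perp)$ form a surface.

By the theorem of Pappus, two general lines with three general points on each give
a realization. This family has dimension $10>9$. By the theorem of Desargues, a
point, three lines through it and two points on each line give a family of
dimension $11>10$. The Fano configuration is realizable exactly in characteristic
two, and there the choice of a quadrangle gives dimension $8>7$.
\end{proof}

\begin{corollary}\label{configurations}
For a connected $k_3$ configuration other than those of Fano, Pappus and Desargues,
every component of the realization space has dimension $k$.
\end{corollary}
\begin{proof}
The incidence graph $G$ is connected, cubic and bipartite, hence $2$-connected. We
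have just seen that $Y_G^\circ$ is dense in the realization space. Since
$\epsilon(G)=k$, Theorem \ref{closing} applies.
\end{proof}

\section{Complete Intersection LSS Ideals}

We begin with the bipartite obstructions.

\begin{definition}
A graph $H$ is \emph{collapsible} if there are a tree $T$ with at least
$\epsilon(H)$ vertices and a surjection $V(H)\to V(T)$ that sends edges to edges.
\end{definition}

\begin{remark}\label{collapse}
Such a surjection embeds $Y_T$ in $Y_H$, and $\dim Y_T=|V(T)|+1$. So a collapsible
graph satisfies $\dim Y_H>\epsilon(H)$. If $G$ is cubic and bipartite, then
$G\setminus e$ is collapsible for each edge $e$. Indeed, identifying all vertices
on one side maps it onto a star with $n/2+1=\epsilon(G\setminus e)$ vertices.
\end{remark}

\begin{definition}
The family $\F$ consists of the connected graphs $H$ of the following form. There
are a tree $Q$ and a decomposition
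$V(H)=\bigsqcup_{x\in V(Q)}(A_x\sqcup F_x)$ such that, for every $x$:
\begin{enumerate}
\item each vertex of $A_x$ has degree $3$, and its neighbors lie in
$F_x\cup\bigcup_{y\sim x}A_y$;
\item each vertex of $F_x$ has degree $2$ or $3$, and its neighbors lie in $A_x$;
\item exactly $|A_x|-2$ vertices of $F_x$ have degree $3$.
\end{enumerate}
\end{definition}

For $H\in\F$, a degree count gives $\epsilon(H)=|V(Q)|+\sum_x|F_x|$. Identify each
$A_x$ with $x$, and regard the vertices of $F_x$ as leaves at $x$. This shows that
$H$ is collapsible. When $Q$ is a single vertex, examples are $K_{2,3}$ and the
cube minus a vertex. When $Q$ is an edge, an example is obtained from two disjoint
$4$-cycles by matching two opposite vertices of one with two opposite vertices of
the other.

\begin{theorem}\label{ci}
Let $\K$ be a field with $\operatorname{char}\K\ne2$. For a graph $G$, the
following are equivalent:
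\begin{enumerate}
\item $L_G(3)$ is a complete intersection;
\item $G$ contains neither $K_{1,4}$, nor the Petersen graph, nor a collapsible
graph;
\item $G$ contains neither $K_{1,4}$, nor the Petersen graph, nor a member of $\F$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that $\K$ is algebraically closed. Lemma \ref{projective}, Theorem
\ref{closing} and Remark \ref{collapse} give (1)$\Rightarrow$(2). We have just seen
that (2)$\Rightarrow$(3).

For (3)$\Rightarrow$(1), let $G$ have maximum degree at most $3$. Suppose that
$\dim Y_G>\epsilon(G)$, while $\dim Y_H\le\epsilon(H)$ for all proper subgraphs
$H$. By Lemma \ref{projective}, it suffices to show that such a $G$ is the Petersen
graph or belongs to $\F$.

The graph $G$ is connected and has an edge. By Remark \ref{collapse}, no proper
subgraph is collapsible, so $G$ is not a cubic bipartite graph. Let $Z$ be a
component of $Y_G$ with $\dim Z>\epsilon(G)$. Since
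$\dim Y_{G\setminus e}\le\epsilon(G)+1$, we conclude that
\begin{equation}\label{deletion}
\dim Z=\epsilon(G)+1,\quad\text{and $Z$ is a component of $Y_{G\setminus e}$ for
every edge $e$.}
\end{equation}

\emph{Step 1: $G$ has no bridge.} If $ab$ is a bridge, then \eqref{deletion} gives
$Z=Z_1\times Z_2$, where $Z_1$ and $Z_2$ are components for the two sides. The
connected group $\mathrm{SO}_3$ preserves $Z_1$. It acts irreducibly on $\K^3$,
since $\operatorname{char}\K\ne2$. So the values of $p_a$ on $Z_1$ span $\K^3$, and
they cannot all be orthogonal to a fixed $p_b$. In particular, all degrees in $G$
are $2$ or $3$.

\emph{Step 2: free and rigid vertices.} Choose a general $p\in Z$. It lies on no
other component of $Y_G$ or of any $Y_{G\setminus e}$, and each equality $p_a=p_b$
that holds at $p$ holds on all of $Z$. Call a vertex \emph{free} if all its
neighbors have the same point, and \emph{rigid} otherwise.

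The point of a free vertex can be moved along a line in $Y_G$ with all other points
fixed. This motion stays in $Z$. So a free vertex shares its point with no other
vertex. Each neighbor of a free vertex does share its point, and is therefore
rigid.

Suppose that $v$ is rigid and that, for some neighbor $c$, all the other neighbors
of $v$ have the same point $x$. Moving $p_v$ along $x^\perp$ gives a line through
$p$ in $Y_{G\setminus vc}$. By \eqref{deletion}, this line lies in $Z$. Then
$p_c=x$, a contradiction. Hence every rigid vertex has three neighbors, with three
distinct points.

\emph{Step 3: the quotient graph.} Let $V(Q)$ be the set of points of rigid
vertices. For $x\in V(Q)$, let $A_x$ be the set of vertices with point $x$. Let
$F_x$ be the set of free vertices whose neighbors lie in $A_x$, and let $f_x$ be
the number of them that have degree $3$. Join distinct $x,y$ in $Q$ if $G$ has an
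edge between $A_x$ and $A_y$. Then $Q$ is a connected simple graph. Put
$s_x=|A_x|-f_x$. Summing $2-\frac12\deg v$ over $V(G)$ gives
\[
\epsilon(G)=\sum_x|F_x|+\frac12\sum_xs_x .
\]

For $S\subset V(Q)$, let $t(S)$ be the dimension of the image of $Z$ in
$(\PP^2)^S$. Once the points of $Q$ are known, each free vertex is confined to a
line. So \eqref{deletion} gives
\begin{equation}\label{excess}
t(V(Q))\ge1+\frac12\sum_{x\in V(Q)}s_x .
\end{equation}
The points of $Q$ are distinct. Hence, if $x\notin S$ has $b$ neighbors in $S$,
\begin{equation}\label{increment}
t(S\cup\{x\})-t(S)\le\max\{2-b,0\}.
\end{equation}

Call $x$ \emph{light} if $|A_x|=1$, and \emph{heavy} otherwise. If $x$ is light,
then $F_x=\emptyset$ and $s_x=1$. By Step 2, it has degree $3$ in $Q$, and each of
its edges comes from a single edge of $G$. By Step 1, none of these edges is a
bridge of $Q$.

We claim that $s_x\ge2$ if $x$ is heavy. This is clear when $f_x=0$. Suppose that
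$f_x>0$ and $s_x\le1$. Let $H$ be the subgraph formed by the edges at the $f_x$
vertices of degree $3$ in $F_x$. It has $a\le f_x+1$ further vertices, so
$\epsilon(H)=2a-f_x\le a+1$. Identifying those $f_x$ vertices maps $H$ onto a star
with $a+1$ vertices. Thus $H$ is collapsible, and $H=G$. But then $G$ is cubic and
bipartite. This contradiction proves the claim.

If all vertices of $Q$ are light, then $G$ is cubic and $p\in Y_G^\circ$. So $G$ is
self-closing. As it is not bipartite, Theorem \ref{closing} shows that it is the
Petersen graph. From now on, assume that there is a heavy vertex.

\emph{Step 4: pruning.} A \emph{light component} is a component $L$ of the subgraph
of $Q$ induced on the light vertices. It has $c=|\partial L|\ge2$ edges to heavy
vertices. Call $L$ \emph{pendant} if all of them end at the same vertex $x$. In
that case, list $L$ so that each vertex except the last has a later neighbor in
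$L$. Exactly $(3|L|+c)/2$ edges meet $L$. For any $S$ containing $x$ and disjoint
from $L$, \eqref{increment} therefore gives
\begin{equation}\label{pendant}
t(S\cup L)-t(S)\le 2|L|-\frac{3|L|+c}{2}+1=\frac{|L|-c}{2}+1\le\frac{|L|}2 .
\end{equation}

Delete all pendant light components from $Q$. Then delete heavy vertices of degree
one, one at a time, for as long as possible. The edge removed with such a vertex is
a bridge of $Q$, so its other end is heavy. Hence the remaining light vertices keep
degree $3$. By \eqref{increment} and \eqref{pendant}, each deletion lowers the left
side of \eqref{excess} by no more than it lowers the right side. Thus
\eqref{excess} holds for the final graph $Q'$. This graph is either a single heavy
vertex or has minimum degree at least two.

\emph{Step 5: $Q'$ is a single vertex.} Suppose not. We construct an order of
$V(Q')$ in which each light vertex has an earlier and a later neighbor.

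Order the heavy vertices arbitrarily. For a light component $L$ of $Q'$, let $x$ be
its first heavy neighbor. Merge its other heavy neighbors into one vertex $y$.
Consider the graph on $L\cup\{x,y\}$ formed by the edges meeting $L$ and an edge
$xy$. Neither $x$ nor $y$ is a cut vertex of it. If $v\in L$ were one, it would cut
off a nonempty set $K\subset L$, joined to $v$ by one or two edges. Then
$\partial K$ or $\partial(K\cup\{v\})$ would be a bridge of $Q$ at $v$. So the graph
is $2$-connected. Take an $st$-numbering from $x$ to $y$, and insert $L$ in that
order between $x$ and the next heavy vertex. Doing this for every $L$ gives the
required order.

Apply \eqref{increment} along this order and along its reverse, and add the
results. A light vertex contributes $1$ in total. A heavy vertex has degree at
least two, so it contributes at most $2\le s_x$. Hence
$2t(V(Q'))\le\sum_{x\in V(Q')}s_x$, contrary to \eqref{excess} for $Q'$.

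\emph{Step 6: $G\in\F$.} By Step 5, all light components of $Q$ are pendant and the
heavy vertices induce a tree. The pruning can therefore be made to end at any heavy
vertex $x$. It gives
\begin{equation}\label{tight}
2\ge t(\{x\})\ge1+s_x/2\ge2 .
\end{equation}
So $t(\{x\})=s_x=2$ for every heavy $x$, and equality holds throughout
\eqref{pendant} whenever a light component $L$ is deleted.

Suppose that there is such an $L$, attached at $x$. Equality forces $c=2$. The
graph $Q[L\cup\{x\}]$ is connected, has maximum degree $3$ and is not cubic. By
Lemma \ref{tower}, $t(L\cup\{x\})\le|L|/2+1$. Since $t$ is a transcendence degree,
\[
t(S\cup L)-t(S)\le t(L\cup\{x\})-t(\{x\})\le|L|/2-1
\]
for all $S$ containing $x$. This contradicts equality in \eqref{pendant}.

Thus $Q$ is a tree and $s_x=2$ for all $x$. As $t(\{x\})=2$, the point $x$ is not
isotropic on all of $Z$. So no edge of $G$ lies inside $A_x$. Hence $G\in\F$.
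\end{proof}

\begin{corollary}\label{infinite}
Let $\operatorname{char}\K\ne2$. There are infinitely many minimal graphs $G$ for
which $L_G(3)$ is not a complete intersection. The Petersen graph is the only
non-bipartite one.
\end{corollary}
\begin{proof}
There are cubic bipartite graphs of arbitrarily large girth. By Remark
\ref{collapse}, each contains a minimal forbidden graph. By Theorem \ref{ci}, that
graph lies in $\F$, so it contains a cycle. This proves the first assertion.

For the second, it remains to check that the Petersen graph $P$ contains no
$H\in\F$. Let $x$ be a vertex of degree at most one in the tree $Q$ of such an $H$,
and put $a=|A_x|$. Since $A_x$ is independent in $P$, we have $2\le a\le4$. Now $P$
has girth $5$, so the $3a$ edges at $A_x$ reach at least $5$ vertices if $a=2$ and
at least $6$ if $a\ge3$. All these neighbors lie on one side of the bipartite graph
$H$, and so span no edge of $H$. The same holds for every $A_y$.

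If $Q$ is a single vertex, counting edges gives $|F_x|=a+1\le5$, contrary to these
bounds. Otherwise let $y$ be the neighbor of $x$. Vertices of degree $3$ in $H$
keep all their edges of $P$, and both sides of $H$ have at least $5$ vertices. So
both have exactly $5$, and $a=2$. Then $F_x$ has at most one vertex, as $P$ has no
$4$-cycle. Hence $A_y$ contains at least four neighbors of $A_x$. This gives at
least $6$ neighbors of $A_y$, a contradiction.
\end{proof}

The hypothesis on the characteristic enters the proof of Theorem \ref{ci} only in
Step 1. We do not know whether it can be dropped.

\section{Prime LSS Ideals}

For $d=4$, deleting an edge from a minimal counterexample again controls the
dimension of every component. The extra dimension lets each vertex move, and this
shortens the argument. The use of vector bundles below follows \cite{LSS}, and
corresponds to the use of symmetric algebras in \cite{CW}.

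\begin{theorem}\label{prime}
Over any field $\K$, the ideal $L_G(4)$ is prime if and only if $G$ contains none
of $K_{1,4}$, $K_{2,3}$ and the cube.
\end{theorem}
\begin{proof}
We use the facts in Subsection \ref{facts}. They exclude $K_{1,4}$ and $K_{2,3}$.
The obstruction given by the cube is also known from \cite{CW}; we recall the
reason. Choose a plane $W\subset\K^4$, put one side of the cube in $W$ and the
other in $W^\perp$. This gives a family of dimension $4+8+8=20$ on which some
$3$-minor vanishes. If the ideal were prime, its variety would have dimension
$32-12=20$, and that minor would lie in the ideal. This is impossible.

For the converse, we may assume that $\K$ is algebraically closed. Let $G$ be a
counterexample all of whose proper subgraphs have prime ideals. It has an edge $e$.
It is connected, since a tensor product of domains over $\K$ is a domain. The ideal
$L_{G\setminus e}(4)$ is a prime complete intersection that does not contain $g_e$.
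Hence $X=X_G(4)$ is a complete intersection of pure dimension $4n-|E(G)|$.

For a vertex $w$, let $U_w\subset X$ be the open subscheme where the vectors of the
neighbors of $w$ are independent. No minor vanishes identically on the integral
scheme $X_{G\setminus w}(4)$. So $U_w$ is a vector bundle over a dense open subset
of that scheme. Its closure $M_w$ is a component along which $X$ is generically
reduced.

If $w$ and $w'$ are not adjacent, then all neighbors of $w'$ lie in
$G\setminus w$. Hence $U_w$ meets $U_{w'}$, and $M_w=M_{w'}$. For $n\ge5$ the
complement of $G$ is connected, since $G$ contains neither $K_{1,4}$ nor $K_{2,3}$.
For $n\le4$, a tuple of distinct coordinate vectors lies in every $U_w$. In both
cases all $M_w$ coincide. If this were the only component, $X$ would be integral,
because a complete intersection has no embedded components. So there is another
component $Z$, and it meets no $U_w$.

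Let $p\in Z$ be general, and let $W_w\subset\K^4$ be the space orthogonal to the
vectors of the neighbors of $w$. There are at most three such vectors and they are
dependent, so $\dim W_w\ge2$. Replacing $p_w$ by an arbitrary vector of $W_w$ gives
an affine space through $p$ in $X$, which must lie in $Z$. As $p$ is general, it
follows that the $p_w$ are nonzero and pairwise independent. Therefore $G$ is
cubic, $\dim W_w=2$, and the vectors of any two neighbors of $w$ span $W_w^\perp$.

Let $a$ be adjacent to $w$. As $p_w$ moves in $W_w$, the vectors of the neighbors
of $a$ stay dependent. Hence $W_w=W_a^\perp$. Since $G$ is connected, there is a
plane $W$ such that the spaces $W_w$ alternate between $W$ and $W^\perp$ along the
edges. Also $p_w\in W_w$ for all $w$, and $\dim Z=5n/2$.

If $G$ is bipartite, we get $5n/2\le2n+4$, so $n\le8$. Then $G$ is $K_{3,3}$ or the
cube, and both are excluded. If $G$ is not bipartite, then $W=W^\perp$. Such planes
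form a one-dimensional family. In characteristic different from two they are the
two rulings of a smooth quadric. In characteristic two they satisfy
$\mathbf 1\in W\subset\mathbf 1^\perp$, where $\mathbf 1=(1,1,1,1)$. Thus
$5n/2\le2n+1$, which is impossible for a cubic graph.
\end{proof}

\end{document}
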